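# Mode stability and a massless superradiant instability of a Kerr-like black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the massless scalar perturbations of the Konoplya–Zhidenko black hole, which has mass $M$, specific angular momentum $a$ and deformation parameter $\eta$. Its mode stability has been suggested on numerical grounds. We prove it, for all multipoles, whenever the horizon radius satisfies $r_0\ge 7M/8$ or the deformation satisfies $\eta\ge 2M^3/5$. This covers every black hole with $a\le M$, as well as arbitrarily large spins. The proof gives a criterion for Kerr-like metrics with a general radial function and applies to degenerate horizons. We also prove that stability does not hold throughout the family. The black hole with a triple horizon, $(a/M,\eta/M^3)=(2/\sqrt3,8/27)$, and all black holes close to it have exponentially growing massless modes.

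## I. INTRODUCTION

Ringdown observations test the Kerr hypothesis by comparing measured frequencies with the quasinormal modes (QNMs) of the Kerr black hole and of its deformations. The comparison presupposes that the deformed black hole relaxes after being perturbed. For a rotating object this is not automatic, because superradiance can amplify waves. Even deformations of Kerr that leave the ergoregion unchanged can produce growing massless modes [1].

A widely used description of non-Kerr black holes is the parametrization of Konoplya, Rezzolla and Zhidenko [2]. We consider its subclass with a single deformation parameter $\eta$ [3,4], whose superradiant scattering was analyzed in Ref. [5]. Siqueira and Richartz [6] computed the fundamental scalar modes with $\ell=0,1$ over a large region of parameters. They found superradiant instabilities for massive fields and none for massless fields, and suggested that the black hole is mode stable in the massless case. More recently, growing modes of a spin-2 Teukolsky-like operator were found numerically on the same metric at large $a$ and $\eta$ [7]. To our knowledge, scalar mode stability has not been proved for any rotating member of the family with $\eta\neq0$.

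For Kerr and Kerr–Newman black holes, scalar mode stability follows from Whiting's transformation and its extensions [8–11]. These rely on the radial function $\Delta$ being quadratic, which fails when $\eta\ne0$. Hintz [12] has recently treated subextremal Kerr–de Sitter black holes by a different method. He splits the radial equation at the radius that corotates with the wave and builds a monotone current on each side, using polynomial inequalities specific to that metric.

In this work we determine how far the suggestion of Ref. [6] is true. We follow Hintz's splitting and use his outer current, under a weaker condition than pointwise monotonicity. Our main new tool is an inner current, built from a static solution, which is monotone whenever $\Delta$ is nondecreasing. We prove mode stability for all black holes with $r_0\ge7M/8$ or $\eta\ge2M^3/5$. We then prove instability near the triple point, including inside the region scanned in Ref. [6]. There the massless field is trapped between two barriers, a mechanism related to the one found for charged hairy black holes in Ref. [13].

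Section II sets up the wave equation and Sec. III constructs the currents. The theorems are stated and proved in Sec. IV, and Sec. V contains our final remarks. We set $G=c=1$.

## II. THE SCALAR FIELD IN THE DEFORMED KERR BACKGROUND

We consider the line element

$$
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2, \tag{2.1}
$$

with $\Sigma=r^2+a^2\cos^2\theta$ and $a\ge0$. The function $\Delta(r)$ is analytic on $[r_0,\infty)$ and vanishes, to any order, at the event horizon $r_0>0$. We assume that $0<\Delta\le r^2+a^2$ for $r>r_0$, and that $\Delta/r^2$ is analytic at infinity with value $1$. The angular velocity of the horizon is $\Omega_0=a/(r_0^2+a^2)$.

The deformed Kerr black hole corresponds to

$$
\Delta=r^2-2Mr+a^2-\frac{\eta}{r},\qquad M>0, \tag{2.2}
$$

with $r_0$ the largest positive root. It satisfies our assumptions, since $r(r^2+a^2-\Delta)=2Mr^2+\eta$ is increasing and positive at $r_0$. At the *triple point* $(a/M,\eta/M^3)=(2/\sqrt3,8/27)$, all three roots equal $2M/3$.

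With $\Phi=e^{-i\omega t+im\phi}S(\theta)R(r)$, the equation $\Box\Phi=0$ separates into [4,5]

$$
\frac{1}{\sin\theta}\frac{d}{d\theta}\left(\sin\theta\frac{dS}{d\theta}\right)+\left(a^2\omega^2\cos^2\theta-\frac{m^2}{\sin^2\theta}+\lambda\right)S=0, \tag{2.3}
$$

$$
(\Delta R')'+\left(\frac{K^2}{\Delta}-\Lambda\right)R=0, \tag{2.4}
$$

where $K=(r^2+a^2)\omega-am$ and $\Lambda=\lambda+a^2\omega^2-2am\omega$. The symmetry $(\omega,m)\to(-\bar\omega,-m)$ allows us to take $m\ge0$.

Let $\vartheta'=K/\Delta$. A solution is *ingoing* if $e^{i\vartheta}R$ is smooth and nonzero at $r_0$. It is *outgoing* if $re^{-i\vartheta}R$ is a smooth function of $1/r$, nonzero at infinity. In terms of $\Pi=\Delta R'$, these conditions give

$$
\Pi+iKR=O(\Delta)R\quad(r\to r_0),\qquad \Pi-iKR=O(r)R\quad(r\to\infty). \tag{2.5}
$$

For $\mathrm{Im}\,\omega\ge0$ and $\omega\neq0,m\Omega_0$, each condition determines a solution up to scale [14]. A QNM has $S$ regular at the poles and $R$ both ingoing and outgoing. The black hole is *mode stable* if it has no QNM with $\mathrm{Im}\,\omega\ge0$ and $\omega\ne0$.

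We need two facts about $\Lambda$ for $m\ge1$ and real $\omega$ with $0\le a\omega<m$. First, the Hellmann–Feynman formula gives

$$
\partial_\omega\Lambda=\langle 2a^2\omega\sin^2\theta-2am\rangle\le0. \tag{2.6}
$$

Second, let $\nu^2=m^2-a^2\omega^2$. Since $\cos^2\theta\le\cot^2\theta$, the potential $m^2/\sin^2\theta-a^2\omega^2\cos^2\theta$ is at least $a^2\omega^2+\nu^2/\sin^2\theta$. The latter has ground state $\sin^\nu\theta$, so $\lambda\ge m^2+\nu$ and $\Lambda\ge(m-a\omega)^2+\nu$. In the superradiant range $0<\omega<m\Omega_0$, therefore,

$$
\Lambda\ge\Lambda_*\equiv(1-a\Omega_0)^2+\sqrt{1-a^2\Omega_0^2}>0. \tag{2.7}
$$

## III. MONOTONE CURRENT METHOD

In this section $\omega>0$ and $\Lambda>0$ are real, and $K=\omega(r^2-r_c^2)$ vanishes at a corotation radius $r_c>r_0$. We write

$$
w=|R|^2,\qquad X=\mathrm{Re}(\Pi\bar R),\qquad F=\mathrm{Im}(\Pi\bar R).
$$

The flux $F$ is constant. We show that the two boundary conditions force opposite signs of $X(r_c)$.

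Define

$$
\varepsilon(r)=r\frac{d}{dr}\ln\frac{r\Delta}{(r^2-r_0^2)^2}. \tag{3.1}
$$

Our conditions on the metric are the following.

**(C1)** $\Delta'\ge0$ for $r>r_0$.

**(C2)** At every $r>r_0$ where $\varepsilon>0$, one has $\varepsilon<1$ and

$$
\frac{4r^2\Delta\,\varepsilon}{(r^2-r_0^2)^2}\le\Lambda_*(1-\varepsilon)^2.
$$

In particular, (C2) holds if $(r^2-r_0^2)^2/(r\Delta)$ is nondecreasing.

### A. The inner current

**Lemma 1.** *Assume (C1). If $R$ is ingoing, or if $\Pi+iKR=0$ at some $b_-\in(r_0,r_c)$, then $X(r_c)\ge0$.*

*Proof.* On $(r_0,r_c)$ put $k=-K>0$. Let $u$ solve the static equation $(\Delta u')'=\Lambda u$ with $u(r_c)=1$ and $u'(r_c)=0$. Then $u\ge1$, and $p=-\Delta u'/u$ satisfies

$$
p\ge0,\qquad p'=\frac{p^2}{\Delta}-\Lambda,\qquad p(r_c)=0. \tag{3.2}
$$

In terms of $\tilde\Pi=\Pi+pR$, the radial equation reads

$$
\Delta R'=\tilde\Pi-pR,\qquad \Delta\tilde\Pi'=p\tilde\Pi-k^2R.
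$$

Set $\tilde X=\mathrm{Re}(\tilde\Pi\bar R)$ and $\mathcal A=\tilde\Pi-ikR$. Using $|\mathcal A|^2=|\tilde\Pi|^2+k^2w-2kF$, we find

$$
\tilde X'=\frac{|\tilde\Pi|^2-k^2w}{\Delta},\qquad \left(\frac{|\mathcal A|^2}{k}\right)'=\beta\tilde X',\qquad \beta\equiv\frac{\Delta K'}{k^2}+\frac{2p}{k}.
$$

The current $J_-$ below therefore obeys

$$
J_-=\tilde X-\frac{|\mathcal A|^2}{k\beta},\qquad J_-'=\frac{\beta'|\mathcal A|^2}{k\beta^2}. \tag{3.3}
$$

We claim that $\beta'>0$. Fix $r$, and let $\xi=r_c-r$ and $z=\xi\sqrt{\Lambda/\Delta(r)}$. By (C1), $\Delta$ is at least $\Delta(r)$ on $[r,r_c]$. Comparing (3.2) with the same equation for the constant coefficient $\Delta(r)$ gives $p(r)\ge\sqrt{\Lambda\Delta}\tanh z$. Hence

$$
p\ge\Lambda\xi\,\mathrm{sech}^2z,\qquad -p'\le\Lambda\,\mathrm{sech}^2z.
$$

Since $k=K'\xi+\omega\xi^2$, it follows that $kp'+K'p\ge-\omega\Delta z^2\,\mathrm{sech}^2z$. Also $(\Delta K')'\ge2\omega\Delta$. Therefore

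$$
k^2\beta'=(\Delta K')'+\frac{2\Delta K'^2}{k}+2(kp'+K'p)\ge2\omega\Delta\left(1-z^2\,\mathrm{sech}^2z\right)>0, \tag{3.4}
$$

and $J_-$ is nondecreasing.

Now let $A=\Pi+iKR$, so that $\mathcal A=A+pR$ and $\tilde X=\mathrm{Re}(A\bar R)+pw$. From $|\mathcal A|^2\le2|A|^2+2p^2w$ and $k\beta=\Delta K'/k+2p$ we obtain

$$
J_-\ge\mathrm{Re}(A\bar R)-\frac{2k|A|^2}{\Delta K'}.
$$

The right-hand side vanishes at $b_-$ in the second case of the lemma. In the first case it tends to zero at the horizon, by (2.5). As $r\to r_c$ we have $k\beta\to\infty$ and $p\to0$, so $J_-\to X(r_c)$. Thus $X(r_c)\ge0$. ∎

### B. The outer current

**Lemma 2.** *Assume (C2) and $\Lambda\ge\Lambda_*$. If $R$ is outgoing, or if $R\not\equiv0$ and $\Pi-iKR=0$ at some $b_+>r_c$, then $X(r_c)<0$.*

*Proof.* In both cases $F>0$, so $w$ never vanishes. For $r>r_c$ put $A=\Pi-iKR$, $B=\Delta K'/K$ and

$$
J_+=\frac{|A|^2}{B}+X-\frac{\Lambda K}{K'}w. \tag{3.5}
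$$

Up to a constant factor, this is the current of Ref. [12] with multiplier $1/r$. Equation (2.4) gives

$$
X'=\frac{|\Pi|^2-K^2w}{\Delta}+\Lambda w,\qquad \left(\frac{|A|^2}{K}\right)'=-\frac{K'}{K^2}\left(|\Pi|^2-K^2w\right)+\frac{2\Lambda X}{K}.
$$

Combining these with $w'=2X/\Delta$ and $K''=K'/r$, we find

$$
rBJ_+'=\Lambda\Delta w-\varepsilon_c|A|^2,\qquad \varepsilon_c=r\frac{d}{dr}\ln\frac{r\Delta}{(r^2-r_c^2)^2}. \tag{3.6}
$$

We show that $J_+'\ge0$ wherever $J_+\le0$. This is clear if $\varepsilon_c\le0$, so suppose $\varepsilon_c>0$. Define $n>0$ by $n(n+1)B^2=\Lambda\Delta$. Since $X\ge-|A||R|$, the inequality $J_+\le0$ implies $|A|\le(n+1)B|R|$. By (3.6), it suffices that $\varepsilon_c\le n/(n+1)$. This is equivalent to

$$
\varepsilon_c<1,\qquad \frac{\Delta N^2}{r^2}\varepsilon_c\le\Lambda(1-\varepsilon_c)^2,\qquad N=\frac{2r^2}{r^2-r_c^2}. \tag{3.7}
$$

Let $N_0\le N$ be the value of $N$ for $r_c=r_0$. Then $\varepsilon_c=\varepsilon-2(N-N_0)\le\varepsilon$, so $\varepsilon>0$ and (C2) applies. The product $\varepsilon_cN^2$ decreases with $N$, because $\varepsilon_c<1<N$. Hence $\varepsilon_cN^2\le\varepsilon N_0^2$, and (3.7) follows from (C2).

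In the second case of the lemma, $J_+(b_+)=-\Lambda Kw/K'<0$. In the first case $J_+\to0$ and $\varepsilon_c\to-1$ at infinity, so $J_+<0$ for large $r$. Moving inwards, $J_+$ cannot increase while it is negative. Therefore $X(r_c)=J_+(r_c)<0$. ∎

## IV. RESULTS

### A. A criterion for mode stability

**Theorem 1.** *A black hole (2.1) that satisfies (C1) and (C2) is mode stable against massless scalar perturbations.*

*Proof.* For real $\omega\ne0$, flux conservation gives

$$
-K(r_0)\lim_{r\to r_0}w=\omega\lim_{r\to\infty}r^2w.
$$

Both limits are positive, so $0<\omega<m\Omega_0$. Lemmas 1 and 2, with (2.7), then contradict each other.

To exclude $\mathrm{Im}\,\omega>0$ we use a continuity argument, an idea that goes back to Press and Teukolsky [15]. We carry it out on a finite interval, which avoids the singular frequencies $0$ and $m\Omega_0$. For $0\le\tau\le1$, replace $K$ and $\Lambda$ in (2.4) by

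$$
K_\tau=(r^2+a^2)\omega-\tau am,\qquad \Lambda_\tau=\lambda+a^2\omega^2-2\tau am\omega,
$$

leaving (2.3) unchanged. Impose $\Pi=\pm iK_\tau R$ at $r=b_\pm$, where $r_0<b_-<b_+<\infty$.

*Step 1: frequency bound.* Let $\psi=RS$. Multiply the radial equation by $\bar\omega\bar R|S|^2$, integrate with the measure $\sin\theta\,d\theta\,dr$, eliminate $\lambda$ using (2.3), and take the imaginary part. The result is

$$
\begin{aligned}
&\mathrm{Im}\,\omega\int\left[\Delta|\psi_r|^2+|\psi_\theta|^2+\left(\frac{m^2}{\sin^2\theta}+|\omega|^2\rho-\frac{\tau^2a^2m^2}{\Delta}\right)|\psi|^2\right]\\
&\qquad+\sum_{r=b_\pm}\int\left[|\omega|^2(r^2+a^2)-\tau am\,\mathrm{Re}\,\omega\right]|\psi|^2=0,
\end{aligned} \tag{4.1}
$$

where $\rho=(r^2+a^2)^2/\Delta-a^2\sin^2\theta\ge r_0^4/\Delta$. There is thus no solution with $\mathrm{Im}\,\omega\ge0$ and $|\omega|>\tau am/r_0^2$.

A QNM with $\mathrm{Im}\,\omega>0$ decays exponentially at both ends in the tortoise coordinate, $dr_*=(r^2+a^2)dr/\Delta$. It obeys (4.1) with $\tau=1$ and no boundary terms, so $|\omega|\le am/r_0^2$. This settles the case $am=0$, and we now assume $am>0$.

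*Step 2: real frequencies.* For real $\omega$ we have $F=\pm K_\tau w$ at $b_\pm$, where $w\ne0$. This leaves two possibilities.

- If $K_\tau(b_-)<0<K_\tau(b_+)$, then $0<\omega<m\Omega_0$ and $\Lambda_\tau\ge\Lambda\ge\Lambda_*$. Lemmas 1 and 2 exclude this case.
- If $K_\tau$ vanishes at both ends, then $\omega=\tau=0$. This is the Neumann problem for $(\Delta R')'=\ell(\ell+1)R$ with $\ell\ge1$, which has no nonzero solution.

*Step 3: counting zeros.* Fix $\omega_1>am/r_0^2$ and an integer $\bar\ell>\max(m,a^2\omega_1^2)$. For $|\omega|\le\omega_1$, each angular eigenvalue lies within $a^2\omega_1^2$ of some $\ell(\ell+1)$. Hence none lies on the circle $|\lambda|=\bar\ell^{\,2}$.

Let $W_\tau(\omega,\lambda)$ be the Wronskian of the solutions that satisfy the two boundary conditions, with $R(b_\pm)=1$. It is entire. Form

$$
\mathcal W_\tau(\omega)=\prod_jW_\tau(\omega,\lambda_j(\omega))
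$$

over the eigenvalues inside the circle, counted with algebraic multiplicity. Being symmetric in these eigenvalues, $\mathcal W_\tau$ is holomorphic in $\omega$, and it is continuous in $\tau$.

By Steps 1 and 2, it has no zeros on the boundary of the upper half-disc $|\omega|\le\omega_1$, and none inside when $\tau=0$. By the argument principle, $\mathcal W_1$ has no zeros in the half-disc.

*Step 4: removing the cutoffs.* Set $\tau=1$ and $v=(\Pi/R\pm iK)/(r^2+a^2)$, with the upper sign near the horizon and the lower sign near infinity. Then

$$
\frac{dv}{dr_*}=\left(\pm\frac{2iK}{r^2+a^2}-v\right)v+\frac{\Delta(\Lambda\pm iK'-2rv)}{(r^2+a^2)^2}. \tag{4.2}
$$

The first coefficient has real part $\mp2\,\mathrm{Im}\,\omega$. The last term and its derivative in $v$ tend to zero at both ends.

Let $(\omega,\lambda)$ range over a compact set with $\mathrm{Im}\,\omega>0$, and integrate away from either end. In a fixed neighborhood of that end, the disc $|v|\le\mathrm{Im}\,\omega/2$ is invariant. Any two solutions in the disc approach each other exponentially, at a rate of at least $\mathrm{Im}\,\omega/2$.

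The truncated solutions start from $v=0$, while the ingoing and outgoing solutions have $v\to0$ by (2.5). Both ends lie at infinite $r_*$. After normalizing $R=1$ at a fixed point near each end, the Wronskians therefore converge uniformly as $b_-\to r_0$ and $b_+\to\infty$.

Apply Hurwitz's theorem on any connected, relatively compact open subset of the open half-disc that reaches $|\omega|>am/r_0^2$. The limit of $\mathcal W_1$ either has no zeros or vanishes identically, and Step 1 rules out the second option. Since $\omega_1$ and $\bar\ell$ can be taken arbitrarily large, there are no growing modes. ∎

As a check, for Kerr–Newman with inner horizon $r_1$ we have

$$
\frac{r\Delta}{(r^2-r_0^2)^2}=\frac{r-r_1}{r-r_0}\,\frac{r}{(r+r_0)^2},
$$

which is decreasing. Theorem 1 thus recovers the scalar mode stability of Refs. [8–11].

### B. Stable deformed Kerr black holes

**Theorem 2.** *The black hole (2.2) is mode stable against massless scalar perturbations if*

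$$
r_0\ge\tfrac78M\qquad\text{or}\qquad\eta\ge\tfrac25M^3. \tag{4.3}
$$

*In particular, every black hole with $a\le M$ or with $\eta\le0$ is mode stable.*

*Proof.* The function $r^2\Delta'=2r^2(r-M)+\eta$ is nonnegative at $r_0$. It increases for $r>2M/3$, and its minimum over $r>0$ is $\eta-8M^3/27$. So (C1) holds in both cases of (4.3).

For (C2), put $y=r-r_0$, $d=M-r_0$ and $\kappa=3r_0^2-4Mr_0+a^2$. Then $\kappa=r_0\Delta'(r_0)\ge0$, and

$$
r\Delta=y^3+(r_0-2d)y^2+\kappa y,\qquad \eta=r_0\kappa+2r_0^2d, \tag{4.4}
$$

$$
\varepsilon=\frac{E}{(r+r_0)\Delta},\qquad E=4dy^2-y^3-\kappa(3y+2r_0). \tag{4.5}
$$

If $E\le0$ for all $y>0$, there is nothing to check. This is so when $d\le0$. Suppose then that $d>0$ and $E>0$ at some point. At that point $y<4d$, and

$$
\kappa<y(4d-y)\frac{y}{3y+2r_0}\le\frac{8d^3}{6d+r_0}<\frac43d^2. \tag{4.6}
$$

With $t=r_0/d-1>-1$, Eqs. (4.4) and (4.6) give

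$$
\frac25M^3-\eta>\frac{2d^4}{5(6d+r_0)}\left(t^4+8t^3+9t^2-3t+1\right).
$$

The polynomial is positive. For $t\ge0$ use $9t^2-3t+1>0$, and for $-1<t<0$ use $8t^3+9t^2>0$. Hence $E>0$ is impossible when $\eta\ge2M^3/5$.

It remains to treat $7M/8\le r_0<M$. In units $r_0=1$ we have $d\le1/7$. Therefore $r\Delta\ge y^2(y+5/7)$ and $E\le y^2(4/7-y)$. Wherever $E>0$,

$$
\varepsilon\le\frac{(1+y)(4/7-y)}{(y+2)(y+5/7)}\le\frac25,\qquad \frac{4r^2\Delta\,\varepsilon}{(r^2-1)^2}\le\frac{4(1+y)^2(4/7-y)}{(y+2)^3}\le\frac27.
$$

By (4.6), $a^2=1+4d+\kappa<235/147<8/5$. It follows that $a\Omega_0<8/13$ and $\Lambda_*>25/169+\sqrt{105}/13>0.93$. Thus $\Lambda_*(1-\varepsilon)^2>0.33>2/7$, which is (C2).

Finally, $\eta\le0$ implies $d\le0$ by (4.4). If $\eta>0$ and $a\le M$, then $\Delta(M)<0$, so $r_0>M$. ∎

The region (4.3) includes all extremal black holes with $\eta\le49M^3/256$, some of which have $a>M$. It also includes the points $(a/M,\eta/M^3)=(1.36,0.85)$ and $(1.90,2.62)$, where the spin-2 operator of Ref. [7] has growing modes. That instability therefore has no scalar counterpart at these points.

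### C. Instability near the triple point

**Theorem 3.** *At the triple point, for every $m\ge1$ and all sufficiently large $\ell$, the massless scalar field has a QNM with $\mathrm{Im}\,\omega>0$. Each such mode persists in an open neighborhood of the triple point in the $(a,\eta)$ plane.*

*Proof.* In units $r_0=1$ we have $a^2=3$ and $\Delta=y^3/r$, with $y=r-1$. Fix $m$. For large $\ell$, the eigenvalue $\Lambda(\omega)=\ell(\ell+1)+O(1)$ is holomorphic in a fixed disc around $m\Omega_0$, with bounded derivatives. With $dx=dr/\Delta$, the radial equation is

$$
R_{xx}+QR=0,\qquad Q=K^2-\Lambda\Delta,\qquad R_x=\Pi.
$$

Below, $c$ and $C$ are positive constants independent of $\ell$, and $\ell^{O(1)}$ denotes a quantity between $\ell^{-C}$ and $\ell^C$. We first take $\omega$ real and such that $y_c=r_c-1$ lies in $[\ell^{-13},\ell^{-6}]$.

*Step 1: the two barriers.* The quintic $rQ$ has no $r^4$ term, so it has at most four positive roots. The signs of $Q$ at $y=0,\,y_c,\,2y_c,\,1,\,\infty$ are $+,-,+,-,+$. There are thus exactly two barriers, one containing $y_c$ and one containing $y=1$. Let $I_1$ and $I_2$ be the integrals of $\sqrt{-Q}\,dx$ across them.

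On the inner barrier, $|y-y_c|=O(\ell^{-2})y_c$. So $\Delta$ and $K/(y-y_c)$ are constant there up to a relative error $O(\ell^{-2})$. Integrating over the resulting parabola gives

$$
I_1=\frac{\pi\Lambda}{2K'(r_c)}+O(1)=\frac{\pi\Lambda}{4\omega}+O(1). \tag{4.7}
$$

Each side of $r_c$ contributes half of this, up to $O(1)$.

For $y>y_c$ we have $K\le\omega y(y+2)$. With $L=\Lambda/\omega^2$, this gives

$$
-\frac{Q}{\Delta^2}\ge\frac{\omega^2}{y^4}\left\{(L-12)y-4+y^2\left[L-4-(y+3)^2\right]\right\}.
$$

For large $L$, the braces are at least $(L-12)y-4$ on $y\le1$, and at least $Ly^2$ on $1\le y\le e^4$. For $L'>4$,

$$
\int_{4/L'}^1\frac{\sqrt{L'y-4}}{y^2}\,dy\ge\frac{\pi L'}{4}-2\sqrt{L'}.
$$

Taking $L'=L-12$ and adding the contribution of $[1,e^4]$, we obtain

$$
I_2\ge\frac{\pi\Lambda}{4\omega}+2\sqrt\Lambda-O(1)\ge I_1+\ell. \tag{4.8}
$$

The part of $I_2$ with $y<1$ is at least $c\ell^2$.

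*Step 2: propagation estimates.* Consider the interval from $y=\ell^{-4}y_c$ to $r=\ell^3$. Its length in $x$ is $D=\ell^{O(1)}$. On it $|Q|\le\ell^C$, and $Q$ has at most five critical points. With $h=\sqrt{|Q|+D^{-2}}$, the vector $(h^{1/2}R,\,h^{-1/2}\Pi)$ evolves with the matrix

$$
\begin{pmatrix}h_x/2h&h\\-Q/h&-h_x/2h\end{pmatrix}.
$$

We have $\int|h_x|/h\,dx=O(\ln\ell)$, and both $h$ and $|Q|/h$ differ from $\sqrt{|Q|}$ by at most $1/D$. Gronwall's inequality therefore bounds the propagator $T$ of $(R,\Pi)$ between any two points, in either direction:

$$
\|T\|\le\ell^Ce^{I}, \tag{4.9}
$$

where $I$ is the integral of $\sqrt{\max(-Q,0)}\,dx$ between the points.

Inside a barrier the off-diagonal entries are positive. Adding the two components shows that a real solution started there with $R=0$ grows by a factor of at least $\ell^{-C}e^I$. The same holds in the opposite direction, after reversing the sign of $\Pi$. Outside the barriers, $T^{-1}$ is also bounded by $\ell^C$. Hence (4.9) is attained, up to a power of $\ell$, across either barrier.

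Let $\delta=e^{-\ell}$, and let $\omega_0$ be one of our real frequencies. Since $I$ is additive, iterating the variation of constants formula gives, for complex $\omega$ with $|\omega-\omega_0|\le2\delta$,

$$
T(\omega)=T(\omega_0)+(\omega-\omega_0)\partial_\omega T(\omega_0)+O(\ell^C\delta^2e^I),\qquad\|\partial_\omega T(\omega_0)\|\le\ell^Ce^I. \tag{4.10}
$$

*Step 3: a trapped frequency.* Consider the real solution that vanishes at $r_c$, and count its zeros in $r_c<r\le2$ by Sturm comparison.

- For $y_c=\ell^{-6}$ there are $O(\ell^{12})$ zeros, because $Q\le C$ and the interval has length $O(y_c^{-2})$ in $x$.
- For $y_c=\ell^{-13}$ there are at least $c\ell^{13}$ zeros, because $Q\ge cy_c^2$ on $2y_c\le y\le3y_c$, which has length at least $cy_c^{-2}$.

The count changes only when a zero crosses $r=2$. So at some intermediate frequency $\omega_0$, a real solution $R_0$ vanishes at both $r_c$ and $2$. From now on, all radii and the integrals $I_j$ keep their values at $\omega_0$.

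We match solutions at the point $y=2y_c$, which lies between the barriers. Normalize $R_0$ so that its data $\mathbf u=(R,\Pi)$ there form a unit vector. Let $\mathbf u_1(\omega)$ and $\mathbf u_2(\omega)$ be the data at the matching point of the solutions that share the Cauchy data of $R_0$ at $r_c$ and at $r=2$, respectively.

Write $\wedge$ for the determinant of two vectors. Step 2 and the Wronskian identity give $\mathbf u_j=\mathbf u+O(\ell^C\delta)$ and

$$
\mathbf u_1\wedge\mathbf u_2=\gamma(\omega-\omega_0)+O(\ell^C\delta^2),\qquad\gamma=\int_{r_c}^{2}\partial_\omega Q\,R_0^2\,\frac{dr}{\Delta}. \tag{4.11}
$$

By (2.6), $\partial_\omega Q\ge2K(r^2+a^2)\ge0$ on this interval. A neighborhood of the matching point contributes at least $\ell^{-C}$ to the integral. Hence $\gamma=\ell^{O(1)}$ is positive.

*Step 4: boundary data.* Let $\mathcal R$ be the rectangle $|\mathrm{Re}\,\omega-\omega_0|\le\delta$, $0\le\mathrm{Im}\,\omega\le\delta$. For the ingoing solution, the functions $A_\pm=e^{i\vartheta}(\Pi\pm iKR)$ satisfy $A_+(r_0)=0$ and

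$$
A_-'=\frac{\Lambda-iK'}{2iK}(A_+-A_-),\qquad A_+'=\frac{2iK}{\Delta}A_++\frac{\Lambda+iK'}{2iK}(A_+-A_-).
$$

Since $\mathrm{Im}\,K\ge0$, this is a Volterra system with bounded kernel. On $0<y\le\ell^{-4}y_c$ we have $|K|\ge cy_c$, so the kernel has integral $O(\ell^{-2})$. Thus $\Pi/R=-iK(1+o(1))$ at $y=\ell^{-4}y_c$.

For the outgoing solution, $\sqrt{r^2+a^2}\,R$ obeys a Schrödinger equation in $r_*$ with potential $O(\ell^2/r^2)$. The Volterra equation for the Jost solution gives $\Pi/R=iK(1+o(1))$ at $r=\ell^3$.

Both ratios are continuous on $\mathcal R$. Both have modulus $\ell^{O(1)}$ and positive imaginary part $\ell^{O(1)}$.

*Step 5: the growing mode.* Normalize $R=1$ at these two points and propagate to the matching point. This gives vectors $\mathbf Y_1$ (ingoing) and $\mathbf Y_2$ (outgoing). The real and imaginary parts of each initial vector form a basis with condition number at most $\ell^C$, and $T(\omega_0)$ is real. Step 2 then gives $\|\mathbf Y_j\|=\ell^{O(1)}e^{I_j}$ on $\mathcal R$.

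Evaluate the Wronskian $\mathbf Y_j\wedge\mathbf u_j$ at $r_c$ for $j=1$ and at $r=2$ for $j=2$. This gives

$$
|\mathbf Y_j\wedge\mathbf u_j|\le\ell^Ce^{I_j-2I_j'},
$$

where $I_j'\ge c\ell^2$ is the part of $I_j$ between that point and the matching point. So the directions of $\mathbf Y_j$ and $\mathbf u_j$ agree up to $O(e^{-c\ell^2})$.

Define the slopes $\zeta_j=(\mathbf u\wedge\mathbf Y_j)/(\mathbf u\cdot\mathbf Y_j)$. Their difference vanishes exactly at a QNM. By (4.11),

$$
f(\omega)\equiv\zeta_2-\zeta_1=\gamma(\omega-\omega_0)+O(\ell^C\delta^2)\quad\text{on }\mathcal R. \tag{4.12}
$$

Hence $\mathrm{Re}f$ has opposite signs on the two vertical edges, and $\mathrm{Im}f>0$ on the top edge. On the bottom edge $\omega$ is real, and conservation of the flux $F_j$ of each solution gives

$$
\mathrm{Im}\,\zeta_j=\frac{F_j}{|\mathbf u\cdot\mathbf Y_j|^2}=\ell^{O(1)}e^{-2I_j}.
$$

By (4.8), $\mathrm{Im}f<0$ there. The Poincaré–Miranda theorem now gives a zero of $f$ in the interior of $\mathcal R$, which is a growing QNM.

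Finally, $r_0$ is continuous at the triple point. The contraction estimate for (4.2) is uniform for nearby $(a,\eta)$. For $\mathrm{Im}\,\omega>0$, the Wronskian is therefore a locally uniform limit of truncated Wronskians, and so it is continuous in $(a,\eta)$. It is holomorphic in $\omega$ and not identically zero. By Rouché's theorem its zero persists. ∎

Every neighborhood of the triple point contains nonextremal black holes for which $\Delta$ has three distinct positive roots. These lie in the convergence region of the first continued fraction of Ref. [6]. Theorem 3 does not conflict with the frequencies computed there, which have $\ell\le1$.

## V. FINAL REMARKS

We have proved that the deformed Kerr black hole is mode stable against massless scalar fields, for every multipole, unless

$$
a>M,\qquad 0<\eta<\tfrac25M^3,\qquad r_0<\tfrac78M
$$

all hold. We have also proved that this exceptional region contains an open set of unstable black holes. The stability suggested in Ref. [6] is therefore true for all spins up to the Kerr bound and for many beyond it, but false for the family as a whole.

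Let $\eta_c$ be the smallest value such that all black holes with $\eta>\eta_c$ are mode stable, whatever their spin. Theorems 2 and 3 give

$$
\frac{8}{27}<\frac{\eta_c}{M^3}\le\frac25 .
$$

The instability near the triple point needs no field mass. The outer barrier acts as the mirror, and Eq. (4.8) says that less radiation escapes through it than superradiance supplies through the inner one. The modes we construct grow slowly, with $r_0\,\mathrm{Im}\,\omega<e^{-\ell}$ at the triple point.

We have not located the exact boundary of the unstable region, nor the smallest unstable $\ell$. Mode stability also does not by itself give decay estimates for general initial data. For other metrics of the form (2.1), conditions (C1) and (C2) provide a stability test that requires no computation of QNMs.
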